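# Opinion propagation on acyclic graphs: explicit terraces and arbitrary patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the reaction-diffusion model of opinion propagation of Ducasse and Tréton on an arbitrary finite acyclic graph of opinions, a case they left open. We find two regimes. If no two opinions tie and none can overtake the front ahead of it, the solution forms a terrace. Its speeds and plateaus are given by an explicit finite recursion and do not depend on the initial perturbation. If overtaking is allowed, no such description exists, even for generic parameters: the final distribution of opinions, read along the line, can follow any prescribed finite-dimensional dynamics up to an arbitrarily small error. In particular, on open sets of parameters, the final state can be chaotic, spreading speeds can fail to exist, and the maximal complexity can depend on the initial perturbation.

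**Key words:** reaction-diffusion systems, SIR models, spreading speed, locked fronts, pattern formation, propagation of opinions.

**MSC2020:** 35K57, 35B40, 35B36, 91D25.

## 1 Introduction

### 1.1 Motivation: from chains of opinions to graphs

Social contagion models treat the adoption of an opinion like the catching of a disease. Ducasse and Tréton [6] proposed a spatial model of this kind, in which the possible changes of mind are the edges of a directed graph. They asked how the opinions propagate and how complex they can become, and they answered when the graph is a chain along which the speeds decrease. Ducasse and Nordmann [5] had treated stars with well separated speeds.

In both cases the population goes through a succession of uniform states separated by fronts, a *terrace*, which can be computed from the parameters alone. The general acyclic graph is left open in [6], with the expectation that the two results can be combined to treat it. This is plausible: on such a graph nobody returns to a former opinion, and at each location all activity eventually stops. We therefore ask:

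**On an acyclic graph, do the parameters determine which opinions spread, how fast, and in what proportions?**

They do when the fronts stay apart, and we compute the answer (Theorem 2.3). When fronts travel together, the outcome can be as complicated as the trajectories of an arbitrary differential equation (Theorems 2.4 and 2.5).

### 1.2 The model we consider

Let $\mathcal G$ be a finite directed graph without cycles or loops, whose vertices are the opinions. No edge enters the basis opinion $0$. An edge $k\to n$ means that holders of $k$ can be converted to $n$, at a rate $\alpha(n,k)>0$; we call $k$ a *parent* of $n$. We set $\alpha(n,k)=0$ when there is no edge. The densities $S_n$ and $I_n$ of quiet and excited holders of $n$ solve, for $t>0$ and $x\in\mathbb R$,

$$
\begin{cases}\partial_tS_n=\mu_nI_n-S_n\sum_j\alpha(j,n)I_j,\\ \partial_tI_n=d_n\partial_{xx}I_n+r_n(S)I_n,\end{cases}
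\qquad r_n(S):=\sum_k\alpha(n,k)S_k-\mu_n,\tag{1.1}
$$

with $I_0\equiv0$. As in [6], initially $S_0\equiv S_0^\star$ and, for $n\ne0$, $S_n\equiv0$ and $I_n=I_n^0$. Each $I_n^0$ is continuous, non-negative, non-zero and compactly supported. We call $(I_n^0)_n$ the *seed*. The *parameters* are the positive numbers $S_0^\star,d_n,\mu_n$ and the rates of the edges. We write $\lambda_{nk}=\alpha(n,k)/\mu_n$.

The final state $S^\infty(x)=\lim_{t\to\infty}S(t,x)$ always exists (Lemma 3.1). The opinion $n$ *spreads* if $\liminf_{|x|\to\infty}S_n^\infty>0$, and *vanishes* if $S_n^\infty(x)\to0$ as $|x|\to\infty$. Its *complexity* is the length of a shortest path from $0$ to $n$.

### 1.3 Background: pulled and locked fronts

With a single edge, (1.1) is Källén's SIR model [13]. The time integral of $I_1$ then solves a KPP equation, which gives the speed and the final size.

On a general graph, the growth rate of an opinion jumps across each front. Two consequences of such jumps are known for KPP equations in shifting environments and for some competition systems [9, 12, 14, 15]. A front can be *nonlocally pulled* by its tail, which grows in a better region far ahead. It can also be *locked* to an interface that it would otherwise outrun. Our recursion encodes the first effect through explicit solutions of the Hamilton-Jacobi equation of [7, 15]. The additional difficulty is that the environment is created by the unknown fronts, and (1.1) has no comparison principle.

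The second effect produces our patterns. Realization of arbitrary dynamics is known for competitive ODEs [20] and for some parabolic problems [19, 21]. There the dynamics unfolds in time and is built into the nonlinearity or into variable coefficients. Here the coefficients are constant, the reactions follow mass action, every location comes to rest, and the dynamics appears in space. Patterns have been observed numerically in a different opinion model, with nonlocal stifling [4].

## 2 Notations and main results

Suppose that $i$ fronts have formed, the last with speed $c_i$, and that they leave a uniform state $S^i$. Behind them we expect $I_n(t,st)$ to behave like $\exp\big(t[h_n^i(s)-s^2/4d_n]\big)$, where $h_n^i$ records the growth accumulated so far. The next front appears at the largest speed where one of these exponents vanishes.

**Definition 2.1 (Propagation sequences).** Let $c_0=+\infty$, let $S^0$ be the initial value of $S$, and let $b_n^0=+\infty$. Given $c_i$, $S^i$ and $(b_n^i)_{n\neq0}$, set

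$$h_n^i(s)=r_n(S^i)+\frac{(s-b_n^i)_+^2}{4d_n}.$$

- If $r_n(S^i)\le0$ for all $n\ne0$, stop, and set $J=i$ and $c_{J+1}=0$.
- Otherwise, let $c_{i+1}$ be the largest $s\in(0,c_i)$ such that $h_n^i(s)=s^2/4d_n$ for some $n$, and let $n=n_{i+1}$ be this opinion. Let $\varrho$ be the positive root of $\varrho=\sum_kS_k^i(1-e^{-\lambda_{nk}\varrho})$, and set

$$S_k^{i+1}=S_k^ie^{-\lambda_{nk}\varrho}+\varrho\mathbf 1_{k=n},\qquad b_j^{i+1}=c_{i+1}-2\sqrt{d_j\big(h_j^i(c_{i+1})-r_j(S^{i+1})\big)_+}.$$

**Assumption 2.2.** At each step of the recursion:

(a) *No tie:* only one opinion attains the speed $c_{i+1}$.

(b) *No overtaking:* $r_j(S^{i+1})<c_{i+1}^2/4d_j$ for every $j\neq0$.

Under this assumption the recursion is well defined and stops (Lemma 3.2).

**Theorem 2.3 (Long-term behavior without overtaking).** *Under Assumption 2.2, for every seed, every $0\le i\le J$ and every $\eta>0$,*

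$$S(t,x)\to S^i\quad\text{as }|x|\to\infty,\quad\text{uniformly for }(c_{i+1}+\eta)t\le|x|\le(c_i-\eta)t.$$

*The first inequality is dropped if $i=J$, and the second if $i=0$. Thus the opinions $0,n_1,\dots,n_J$ spread and all the others vanish.*

Some comments are in order.

- An opinion with $r=r_n(S^i)>0$ and $b=b_n^i$ proposes the speed $2\sqrt{d_nr}$ if $b\ge2\sqrt{d_nr}$. Otherwise it proposes the nonlocally pulled speed $b/2+2d_nr/b$. The recursion allows an opinion to be selected several times.
- For a finite chain, Assumption 2.2 is the decreasing-speed assumption of [6], and we recover its speeds and plateaus.
- For a star, (b) follows from (a), and the separation of speeds required in [5] is not needed.

We now drop (b). Let $\Sigma=\{y\in[0,1]^N:\sum_j y_j=1\}$, with the maximum norm.

**Theorem 2.4 (Arbitrary dynamics in the final state).** *Let $F:\Sigma\to\mathbb R^N$ be continuous, with $\sum_jF_j=0$ and $F_j(y)>0$ whenever $y_j=0$. Let $\delta\in(0,1)$. There exist*

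- *an acyclic graph whose paths have at most four edges, containing opinions $p_1,\dots,p_N$ and childless opinions $q_1,\dots,q_N$,*
- *a non-empty open set $\mathcal P$ of parameters, on which $|S_0^\star-1|\le\delta$,*
- *constants $\Lambda,\varepsilon>0$,*

*with the following property. Take parameters in $\mathcal P$, a point $y^0\in\Sigma$ with $\min_j y_j^0\ge\delta$, and a seed supported in $[-1,1]$ such that*

$$I_n^0\le1,\qquad\int I_n^0\ge\frac\delta2,\qquad\Big|I_{p_j}^0-y_j^0\sum_iI_{p_i}^0\Big|\le\varepsilon.$$

*Then there is a Lipschitz curve $y:[0,\infty)\to\Sigma$ with*

$$|y(0)-y^0|\le\delta,\qquad|y'-F(y)|\le\delta\quad\text{a.e. on }[0,\infty),$$

*such that, for all $x\ge\delta\Lambda$ and all $j$,*

$$|S_{q_j}(t,x)-y_j(x/\Lambda)|\le\delta\ \text{ if }x\le(1-\delta)t,\qquad S_{q_j}(t,x)\le\delta\ \text{ if }x\ge(1+\delta)t.$$

*The curve depends continuously on the seed, locally uniformly on $[0,\infty)$.*

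By reflection, the same holds for $x<0$, with possibly another curve. Since $S_0^\star\approx1$, the pattern involves almost the whole population. In the construction, condition (b) fails at the first step.

Each conclusion of Theorem 2.3 can then fail. Below, seeds are supported in $[-1,1]$ and carry the uniform norm.

**Theorem 2.5 (Qualitative consequences).** *Each of the following holds for some finite acyclic graph and for all parameters in a non-empty open set.*

1. **No final size.** *For a non-empty open set of seeds, $S^\infty(x)$ has no limit as $x\to+\infty$.*
2. **Chaos.** *There are an opinion $q$, levels $s_-<s_+$, a length $\Lambda$ and a segment of seeds with the following property. For every $\omega\in\{-,+\}^{\mathbb N^\star}$, some seed of the segment gives $S_q^\infty(x_k)\le s_-$ if $\omega_k=-$ and $S_q^\infty(x_k)\ge s_+$ if $\omega_k=+$, at points satisfying $6\Lambda\le x_{k+1}-x_k\le7\Lambda$.*
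3. **No spreading speed.** *For some seed, an opinion $n$ spreads, and yet, for every $v$ in a non-empty open interval,*
$$\liminf_{t\to\infty}S_n(t,vt)=0<\limsup_{t\to\infty}S_n(t,vt).$$
4. **The maximal complexity depends on the seed.** *Let $L$ be given in advance. For one non-empty open set of seeds, all opinions of complexity larger than $4$ vanish. For another, an opinion of complexity at least $L$ spreads.*

Theorem 2.4 uses coefficients of very different sizes, and we do not claim that every locked front creates patterns. It shows that the terrace description cannot extend to all acyclic graphs, even after removing a null set of parameters.

## 3 Proof of Theorem 2.3

### 3.1 Basic results

Set $R_n=\mu_n\int_0^tI_n\,ds$ for $n\neq0$, $R_0=S_0^\star$, and $E_k=\sum_j\lambda_{jk}R_j$. Integrating (1.1) in time, as in [6], gives

$$\partial_tR_n=d_n\partial_{xx}R_n+\mu_n(B_n-R_n+I_n^0),\qquad B_n=\int_0^t\sum_k\alpha(n,k)S_kI_n\,ds,\tag{3.1}$$

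and, at each $x$,

$$S_k(t)=S_k(t_0)e^{E_k(t_0)-E_k(t)}+\int_{t_0}^te^{E_k(s)-E_k(t)}\partial_sR_k\,ds.\tag{3.2}$$

*Induction along the graph* means induction in an order where parents precede their children.

**Lemma 3.1.** *We have $0\le S_n\le R_n\le K$, where $K\ge1$ depends only on the graph and on upper bounds for $S_0^\star$ and the seed. The $I_n$ are bounded. If $d_n/\ell,\ \ell\mu_n\in[\frac12,2]$ and $\ell\alpha(n,\cdot)\le H$ for some $\ell>0$, the bound on $I_n$ depends only on $H$, $K$ and the graph. The limits $S_n^\infty$ and $R_n^\infty$ as $t\to\infty$ exist.*

**Proof.** The amount that has left $S_k$ is $R_k-S_k$. Hence $S_k\le R_k$ and $B_n\le\sum_{k\to n}R_k$. Comparison in (3.1) and induction along the graph bound the $R_n$. So $r_n(S)$ is bounded and the solution is global.

Harnack's inequality gives $I_n(t,x)\le C\ell^{-1}\int_{t+\ell}^{t+2\ell}I_n(s,x)ds$ for $t\ge\ell$, and the maximum principle bounds $I_n$ for $t\le\ell$. Finally, $R_n$ and $R_n-S_n$ are bounded and non-decreasing in time. ∎

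We use two standard estimates. First, let

$$M(t)=\int_{-D}^De^{v\xi/2d_n}\cos\Big(\frac{\pi\xi}{2D}\Big)I_n(t,x_0+vt+\xi)\,d\xi.$$

Integration by parts gives, with the infimum taken over the moving window,

$$M'\ge\Big(\inf r_n(S)-\frac{v^2}{4d_n}-\frac{d_n\pi^2}{4D^2}\Big)M.\tag{3.3}$$

Harnack's inequality converts this into an estimate on point values, at the cost of unit time shifts and constant factors.

Second, if $0\le W\le H$ and $\partial_tW\le d\,\partial_{xx}W-\gamma W$ in $[t-L,t]\times[x-L,x+L]$, comparison with an exponential in time plus a hyperbolic cosine in space gives

$$W(t,x)\le H\big(e^{-\gamma L}+2e^{-L\sqrt{\gamma/d}}\big).\tag{3.4}$$

**Lemma 3.2.** *Under Assumption 2.2, the recursion is well defined and stops. For every $j\ne0$, we have $h_j^i(s)<s^2/4d_j$ on $(c_{i+1},c_i)$. For $i<J$ and $n=n_{i+1}$, we have $r_n(S^{i+1})<0$, $b_n^i>0$, and $h_n^i(s)>s^2/4d_n$ on $(0,c_{i+1})$.*

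**Proof.** By construction,

$$h_j^{i+1}(c_{i+1})=\max\{h_j^i(c_{i+1}),\,r_j(S^{i+1})\}.\tag{3.5}$$

Let $g_j^i(s)=s^2/4d_j-h_j^i(s)$. We argue by induction on $i$, with the hypothesis that either $g_j^i(c_i)>0$, or $g_j^i(c_i)=0$ and $b_j^i<0$. For $i=0$ the first alternative holds, with value $+\infty$.

If $b_j^i\le0$, then $g_j^i$ is affine and non-increasing on $(0,c_i)$, with slope $b_j^i/2d_j$. It is therefore positive there, and $r_j(S^i)<0$. If $b_j^i>0$, then $g_j^i$ increases strictly from $-r_j(S^i)$ to a positive value. It has a zero exactly when $r_j(S^i)>0$. So the next step is well defined, and the stated signs hold.

For $n=n_{i+1}$, the number $r_n(S^{i+1})$ is the derivative at $\varrho$ of the strictly concave function $\mu_n[\sum_kS_k^i(1-e^{-\lambda_{nk}z})-z]$, which vanishes at $0$ and $\varrho$. It is thus negative, and $b_n^{i+1}<0$. With (3.5) and Assumption 2.2, this gives the hypothesis at rank $i+1$.

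Finally, $r_n(S^i)$ can increase only when a parent of $n$ is selected, and it is negative after $n$ is selected. By induction along the graph, $n$ is selected at most as many times as there are paths from $0$ to $n$. ∎

### 3.2 Exponential estimates

We treat $x>0$ and translate so that the seed is supported in $(-\infty,0)$. In the rest of this section, $o(1)$ refers to $x\to+\infty$. Our induction hypothesis is the following.

$\mathcal H_i$: there is $s_1\in(c_{i+1},c_i)$ such that

- for $l\le i$, $S=S^l+o(1)$ when $x/t\ge s_1$ lies in $(c_{l+1},c_l)$, uniformly away from the speeds $c_1,\dots,c_i$;
- for $1\le l\le i$ and all $j$, $r_j(S)\le\max\{r_j(S^{l-1}),r_j(S^l)\}+o(1)$ when $x/t$ is near $c_l$;
- all the $I_j$ are exponentially small in $t$ when $x/t$ is near $s_1$.

The bound $I_j\le Ce^{Ct-x^2/4d_jt}$ gives $\mathcal H_0$ for $s_1$ large. In the next two lemmas we assume $\mathcal H_i$, with $i<J$, and write $c=c_{i+1}$.

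**Lemma 3.3 (Upper bound).** *Let $0<s_*\le c$ satisfy $h_j^i(c)\le s_*^2/4d_j$. Assume that $r_j(S)\le s_*^2/4d_j+o(1)$ for $s_*\le x/t\le s_1$, and that $r_j(S)\le r_j(S^i)+o(1)$ locally uniformly for $c<x/t\le s_1$. Then $I_j$ is exponentially small in $t$, locally uniformly for $s_*<x/t<c_i$.*

**Proof.** Drop the index $j$. Let $h=h^l$ on $(c_{l+1},c_l]$ for $l\le i$. Set $H=s_*^2/4d$ on $(-\infty,c]$ and

$$H(s)=\max\Big\{\frac{s_*^2}{4d},\ \sup_{c<s'\le s}h(s')\Big\}\quad\text{for }s>c.$$

Each $h^l$ is non-decreasing and satisfies $h^l-d\,((h^l)')^2=r(S^l)$. By (3.5), the jumps of $h$ are downward. So $H$ is Lipschitz and eventually constant, and

$$H-dH'^2\ge r(S^l)\ \text{ a.e. on }(c_{l+1},c_l),\qquad H(c_l)\ge\max\{r(S^{l-1}),r(S^l)\}\ \ (1\le l\le i).$$

Replace $H'$ by $0$ within distance $\eta$ of $c_1,\dots,c_{i+1}$, and mollify at a much smaller scale. We obtain a smooth $H_\eta=H+O(\eta)$. By Jensen's inequality and the hypotheses, $(H_\eta-dH_\eta'^2)(x/t)\ge r(S(t,x))-C\eta$ for $x\ge s_*t$ and $t$ large.

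The function $W=\exp\big(-x^2/4dt+tH_\eta(x/t)+2C\eta t\big)$ satisfies

$$\partial_tW-d\,\partial_{xx}W=\Big(H_\eta-dH_\eta'^2+2C\eta+\frac{1/2-dH_\eta''}{t}\Big)W.$$

It is thus a supersolution for $x\ge s_*t$ and $t\ge t_0$, with $t_0$ large. A multiple of $W$ dominates $I$ at $t=t_0$, and also on $x=s_*t$, where $W\ge1$. Hence it dominates $I$ in the whole region. Lemma 3.2 gives $H(s)<s^2/4d$ on $(s_*,c_i)$, and $\eta$ is arbitrary. ∎

**Lemma 3.4 (Lower bound).** *Let $n=n_{i+1}$, $0<s<c$ and $v=\min\{s,b_n^i\}$. Then $0<v<2\sqrt{d_nr_n(S^i)}$. Moreover, there are $\eta,D>0$ with the following property. If $t_k\to\infty$ and $x_k/t_k\to s$, then for large $k$ there is a point $(t_k',x_k')$ with*

$$\eta t_k\le t_k'\le(1-\eta)t_k,\qquad|x_k-x_k'-v(t_k-t_k')|\le D,\qquad x_k'/t_k'\le c_i-\eta,$$

*at which $r_n(S)\le r_n(S^i)-\eta$.*

**Proof.** Drop the index $n$. The inequality $h^i(s)>s^2/4d$ reads $4d\,r(S^i)>2vs-v^2$, and $2vs-v^2\ge v^2$. This is the first claim.

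Let $\underline h(s)=s^2/4d+\liminf t^{-1}\log I(t,x)$, as $t\to\infty$ and $x/t\to s$. Estimate (3.3) with $r(S)\ge-\mu$ shows that $\underline h$ is finite. It also shows that $\underline h$ is continuous, since two rays of speeds $s,s'$ are joined at bounded velocity in time $|s-s'|t$.

Let $l\le i$, $0<s<c_l$ and $b=b^l$. Consider the segment of velocity $\min\{s,b\}$ that ends at $(t,st)$. If $s\le b$, it starts at the origin. Otherwise it starts on the ray of speed $c_l$ at time $\theta t$, where $\theta=(s-b)/(c_l-b)$. In that case $h^l(c_l)=h^{l-1}(c_l)$, and

$$\theta\Big(h^l(c_l)-\frac{c_l^2}{4d}\Big)+(1-\theta)\Big(r(S^l)-\frac{b^2}{4d}\Big)=h^l(s)-\frac{s^2}{4d}.$$

Suppose that $\underline h(c_l)\ge h^{l-1}(c_l)$ if $l\ge1$. Suppose also that $r(S)\ge r(S^l)-\eta$ within distance $D$ of the segment, except on two end pieces of duration $\eta t$. Using (3.3), with $r(S)\geq-\mu$ on these pieces, we get in both cases

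$$t^{-1}\log I(t,st)\ge h^l(s)-s^2/4d-C(\eta+D^{-2})-o(1).$$

The same holds when the endpoint is moved by $o(t)$.

For $l<i$ and $s\in(c_{l+1},c_l)$, the supposition on $r(S)$ holds for all $\eta,D$ by $\mathcal H_i$. Induction on $l$ and continuity give $\underline h(c_{l+1})\ge h^l(c_{l+1})$.

For $l=i$ and $s<c$, the right-hand side is positive if $\eta$ is small and $D$ is large. Since $I$ is bounded, the supposition on $r(S)$ must fail. This gives the required point, after decreasing $\eta$. ∎

### 3.3 Proof of Theorem 2.3

Assume $\mathcal H_i$.

• *Step 1. Restarting the equations on the ray $x=s_1t$.* Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Set $V_0=0$ and

$$V_j(t,x)=\mu_j\int_0^t\chi(s-x/s_1)I_j(s,x)\,ds.$$

The $I_j$ and their gradients are exponentially small near the ray, so the cutoff only creates errors $o(1)$, uniformly in $t$. For $t\ge x/s_1$, (3.2) gives

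$$(S_k^i+V_k)e^{-\sum_j\lambda_{jk}V_j}-o(1)\le S_k\le S_k^ie^{-\sum_j\lambda_{jk}V_j}+V_k+o(1).\tag{3.6}$$

Let $f_j(z)=\mu_j[\sum_kS_k^i(1-e^{-\lambda_{jk}z})-z]$. We integrate the equation for $I_j$ as in (3.1), and use (3.6) and the monotonicity of the $V_k$ in time. This gives

$$-C\sum_{k\ne j}V_k-o(1)\le\partial_tV_j-d_j\partial_{xx}V_j-f_j(V_j)\le C\sum_{k\to j}V_k+o(1).\tag{3.7}$$

We say that a property holds "for $x/t>s_*$" if it holds uniformly on $\{x\ge st\}$ for each $s>s_*$. Suppose that $V_k=o(1)$ for all parents $k$ of $j$, either for $x/t>s_*$ or for all $t$. Then limits of translates of $V_j$ are bounded entire subsolutions of $\partial_tV=d_j\partial_{xx}V+f_j(V)$. Comparison with the ODE shows that, in the same region, $\limsup V_j$ is at most the largest zero of $f_j$.

• *Step 2. The case $i=J$.* Every $f_j$ is negative on $(0,\infty)$. By induction along the graph, $V_j=o(1)$ uniformly in $t$. Then (3.6) gives $S=S^J+o(1)$ for $t\ge x/s_1$, which completes the theorem.

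• *Step 3. If $i<J$, only one opinion can be active.* Let $n=n_{i+1}$ and $c=c_{i+1}$. By Assumption 2.2, we can choose $s_*\in(0,c)$ such that

$$\max\{h_j^i(c),r_j(S^{i+1})\}<s_*^2/4d_j\quad\text{for all }j\ne n.$$

We prove by induction along the graph that:

- for $j\ne n$, $I_j$ is exponentially small for $s_*<x/t<c_i$, so that $V_j=o(1)$ for $x/t>s_*$;
- $V_n\le\varrho+o(1)$ for $x/t>s_*$, and $V_n=o(1)$ for $x/t>c$.

Let $S[z]_k=S_k^ie^{-\lambda_{nk}z}+z\mathbf 1_{k=n}$, so that $S[0]=S^i$ and $S[\varrho]=S^{i+1}$. Once the claim is known for the parents of $j$, (3.6) gives $r_j(S)\le r_j(S[V_n])+o(1)$ for $s_*<x/t\le s_1$.

If $n$ is not a parent of $j$, this is at most $r_j(S^i)+o(1)$. If $n$ is a parent, the claim is known for $n$, and $z\mapsto r_j(S[z])$ is convex. Then $r_j(S)\le\max\{r_j(S^i),r_j(S^{i+1})\}+o(1)$, and $r_j(S)\le r_j(S^i)+o(1)$ for $x/t>c$.

For $j\ne n$, we apply Lemma 3.3 with any speed in $(s_*,c)$ in place of $s_*$. For $j=n$, we apply it with $c$ in place of $s_*$, and we use Step 1. This proves the claim.

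Consequently $S=S[V_n]+o(1)$ for $s_*<x/t\le s_1$. By (3.7), $V_n$ solves the KPP equation with reaction $f_n$, up to $o(1)$, for $x/t>s_*$.

• *Step 4. The opinion $n$ completes its outbreak.* Let $t_k\to\infty$ and $x_k/t_k\to s\in(s_*,c)$. At the points given by Lemma 3.4, $S$ stays away from $S^i$. Hence $x_k'/t_k'\le s_1$ and $V_n(t_k',x_k')\ge\eta'$ for some $\eta'\in(0,\varrho/3)$, which we may take arbitrarily small.

Since $v<2\sqrt{d_nf_n'(0)}$, the KPP spreading theorem [1] and interior gradient bounds give a time $T$ with the following property. Every entire solution $0\le V\le K$ of the KPP equation with $\max_{|x|\le D}V(0,x)\ge\eta'$ satisfies $V(t,vt)\ge\varrho-\eta'$ for $t\ge T$.

By compactness, the same holds for translates of $V_n$ far out in the cone, for $t\in[T,2T]$, with $\varrho-2\eta'$ in the conclusion. We iterate this along the segment of velocity $v$ from time $t_k'$ to time $t_k$. The segment lies in $\{x/t\ge s-o(1)\}$. We obtain $V_n(t_k,x_k)\ge\varrho-2\eta'$.

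• *Step 5. Conclusion.* We have shown that $S\to S^i$ for $c<x/t\le s_1$ and $S\to S^{i+1}$ for $s_*<x/t<c$, with the required bound on $r_j(S)$ near $c$. Since $r_n(S^{i+1})<0$, (3.4) shows that $I_n$ is also exponentially small for $s_*<x/t<c$. So $\mathcal H_{i+1}$ holds, and the induction ends with Step 2. ∎

## 4 Proof of Theorem 2.4

A pioneer opinion forms a KPP front, to which all the others are locked. Nearly identical *competitors* $p_j$ share the individuals it releases, and their shares evolve slowly. Each $p_j$ feeds a *copy* $q_j$. The copies deplete some rare opinions, the *relays*, which the competitors also convert at a small rate. This creates a feedback from the copies to the competitors, although the graph is acyclic. We tune it to reproduce $F$.

### 4.1 The locked wave

An opinion whose supply is released along the line $t=x$ is described, after scaling, by

$$\partial_tu=\partial_{xx}u+(\sigma-1)u,\qquad\sigma(t,x)=a\mathbf 1_{t>x}\exp\Big(-\int_x^tu(s,x)\,ds\Big),\qquad(t,x)\in\mathbb R^2.\tag{4.1}$$

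**Lemma 4.1.** *There is $a_0$ such that, for $a\ge a_0$, (4.1) has a solution $u=U_a(x-t)>0$, $\sigma=\sigma_a(x-t)$, with $U_a\le a$, $|U_a'|\le a$ and $\sigma_a(-1)\le1/4$. Setting $\rho_a=\exp(-\int_{-\infty}^0U_a)$, we have*

$$0<\rho_a\le\frac1{4a},\qquad\int_{\mathbb R}U_a=a(1-\rho_a),\qquad\lim_{a\to\infty}\frac{U_a(0)}a=\frac1{\sqrt5}.$$

*It is the only bounded non-negative solution of (4.1) with $\inf_t\int_{-2}^{-1}u(t,t+\xi)\,d\xi>0$.*

**Proof.** • *Step 1. Existence.* Let $\nu=(1+\sqrt5)/2$ and $G(\xi)=5^{-1/2}\min\{e^{-\nu\xi},e^{(\nu-1)\xi}\}$. Then $-G''-G'+G=\delta_0$, $\int G=1$ and $|G'|\le\nu G\le1$.

For a continuous $U$ with $\frac a2e^{-\nu}G\le U\le a$, set

$$\sigma[U](\xi)=a\mathbf 1_{\xi<0}\exp\Big(-\int_\xi^0U\Big),\qquad\mathcal TU=G*(\sigma[U]U).$$

We have $U\ge\theta a$ on $[-1,0]$, with $\theta>0$ an absolute constant. So $\sigma[U](-s)\le ae^{-\theta as}$ for $0<s\le1$. On $\xi<0$ we have $\sigma[U]U=\sigma[U]'$. For large $a$, this density therefore has mass at most $a$, of which at least $a/2$ lies in $[-1,0]$.

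Hence $\mathcal TU$ obeys the same bounds as $U$, and $|(\mathcal TU)'|\le\min\{a,\nu\mathcal TU\}$. The map $\mathcal T$ is continuous for locally uniform convergence, and the Schauder-Tychonoff theorem gives a fixed point $U_a$. The listed properties follow; the limit holds because $\sigma_aU_a/a\to\delta_0$.

• *Step 2. A weight.* Write $U=U_a$ and $\phi=e^\xi U$. Since $U=U(0)e^{-\nu\xi}$ for $\xi>0$, $\phi$ decays exponentially at both ends. We claim that

$$(\phi\sigma_a)'=\phi\sigma_a\,(1+U'/U+U)\ge\phi\sigma_a\quad\text{for }\xi<0.\tag{4.2}$$

On $[-1,0]$, this holds because $U'/U+U\ge\theta a-\nu\ge0$. For $\xi\le-1$, we have $(e^\xi U')'=e^\xi(1-\sigma_a)U>0$ and $e^\xi U'\to0$ at $-\infty$, so $U'>0$.

• *Step 3. Uniqueness.* We use Volterra's functional weighted by the wave, in the spirit of [10, 18]. Let $u$ be a solution as in the statement, written in the variable $\xi=x-t$. Set $v=u/U$, and $z=\sigma/\sigma_a$ for $\xi<0$. Then $z(t,0)=1$ and

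$$\partial_tv=\frac{\partial_\xi(\phi U\partial_\xi v)}{\phi U}+\sigma_a(z-1)v,\qquad\partial_tz=\partial_\xi z-U(v-1)z.$$

Iterating Harnack's inequality gives $|\log v|+|\log z|\le C(1+|\xi|)$. So, with $\Phi(s)=s-1-\log s$, the function

$$\mathcal V(t)=\int_{\mathbb R}\phi U\,\Phi(v)+\int_{-\infty}^0\phi\sigma_a\Phi(z)$$

is bounded on $\mathbb R$. When we differentiate it, the two terms $\pm\int\phi U\sigma_a(v-1)(z-1)$ cancel and the diffusion term is non-positive. By (4.2),

$$\mathcal V'\le-\int_{-\infty}^0\phi\sigma_a\Phi(z).$$

To justify the integration by parts, insert a squared cutoff. The term containing $\partial_\xi v/v$ is absorbed by the dissipation $\int\phi U(\partial_\xi v)^2/v^2$, and the other errors tend to zero because $u$, $\partial_\xi u$ and $U'/U$ are bounded.

The right-hand side is therefore integrable in time. Along a sequence $t_k\to-\infty$, the translates of $u$ converge to a solution with $z\equiv1$. This limit equals $U$ for $\xi<0$, by the equation for $z$. It also equals $U$ for $\xi>0$, by (3.4) or the maximum principle. Dominated convergence gives $\mathcal V(t_k)\to0$. As $\mathcal V$ is non-negative and non-increasing, $\mathcal V\equiv0$. ∎

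### 4.2 Convergence to the locked wave

We need a version of Lemma 4.1 that tolerates errors. Consider $u_1,\dots,u_N\ge0$, and set $u=\sum_ju_j$ and $Y=\int_0^tu\,ds$. We assume the following for $t>0$ and $x\ge x_0$.

**(L1)** $\partial_tu_j=d_j\partial_{xx}u_j+(\sigma-1+g_j)u_j$ and $u_j(0,x)=0$, with $|d_j-1|+|g_j|\le\delta_0$ and $0\le\sigma,Y\le H$.

**(L2)** $T(x)>0$ satisfies $|T'-1|\le\delta_0$. The function $a(x)\in[0,H]$ satisfies $|a(x)-a(x')|\le\delta_0$ whenever $|x-x'|\le1/\delta_0$.

**(L3)** With $Z=a(x)e^{Y(T(x),x)-Y(t,x)}$:

- $\sigma\le\delta_0$ for $t\le T(x)-\delta_0$;
- $\sigma\le Z+\delta_0$ for $t\ge T(x)+\delta_0$;
- $\sigma\ge Z-\delta_0$ for $\delta_0\le t-T(x)\le1/\delta_0$.

In the proof below, $a_0$ is increased once, to an absolute constant.

**Proposition 4.2.** *If (L1) holds with $\delta_0\le1/2$, then $u\le C(N,H)$ for $x\ge x_0+1$. Given $N,H,\eta$, there is $\delta_0>0$ such that (L1)-(L3) imply*

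$$\sup_{|s|\le1/\eta}\big|u(T(x)+s,x)-U_{a(x)}(-s)\big|+\int_0^\infty\big|u(t,x)-U_{a(x)}(T(x)-t)\big|\,dt\le\eta$$

*for every $x\ge x_1$ such that $a\ge a_0$ on $[x_0,x]$. Here $x_1$ depends only on $N,H,\eta,x_0$ and on a positive lower bound for $u(T(x_0+10),\cdot)$ on $[x_0+8,x_0+9]$.*

**Proof.** Extend $u_j$ by zero to negative times. Harnack's inequality and $Y\le H$ give the bound on $u$.

• *Step 1. Persistence.* Let $X=T^{-1}$, $\psi(\xi)=\sin^2(\pi\xi)\mathbf 1_{[-2,-1]}$ and $M(t)=\int\psi(x-X(t))u\,dx$, for $t\ge t_0=T(x_0+10)$. We have $d_j\psi''-X'\psi'\ge-C\psi$. Hence $M'\ge\int(\sigma-C_0)\psi u$, with $C_0$ an absolute constant.

On the support of $\psi$ we have $\frac12\le t-T(x)\le3$. We use the bound on $u$ over $[t-\vartheta,t]$, and Harnack's inequality at earlier times. This gives

$$Y(t,x)-Y(T(x),x)\le C\vartheta+C_\vartheta M(t).$$

So there is $\eta_0=\eta_0(N,H)>0$ such that the left-hand side is at most $1/2$ when $M\le\eta_0$.

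Increase $a_0$ so that $(a_0-1)e^{-1/2}\ge C_0+2$. By (L3), $M'\ge M$ whenever $M\le\eta_0$ and $a\ge a_0-1$ on the support of $\psi$. Thus $M\ge\eta_0$ from the time $t_1=t_0+\log_+(\eta_0/M(t_0))$ on, as long as this condition on $a$ holds.

• *Step 2. Compactness.* Suppose that the conclusion fails for a sequence $\delta_0\to0$, at points $x\ge X(t_1)+1/\delta_0$. Translate $(T(x),x)$ to the origin. Along a subsequence, $a(\cdot)$ converges locally uniformly to a constant $a\ge a_0$, and $u$ converges locally uniformly.

By (L2) and (L3), the limit solves (4.1). By Step 1 and Lemma 4.1, it is the wave $U_a$. The same argument shows that $U_{a(x)}\to U_a$ locally uniformly.

• *Step 3. Tails.* Fix $L\ge8$. In the region $t\le T(x')-\delta_0$, the function $W=\int_0^tu_j$ satisfies $\partial_tW\le d_j\partial_{xx}W-W/2$.

By Step 2, we eventually have $Z(T(x')+1,x')\le1/3$ for $|x'-x|\le L$. Since $Z$ decreases in time, $W=\int_t^\infty u_j$ satisfies the same inequality for such $x'$ and $t\ge T(x')+1$.

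Estimate (3.4) now gives

$$\int_{|t-T(x)|\ge L}u(t,x)\,dt\le6NHe^{-L/8}.$$

The same bound holds for the waves $U_a$ with $a_0\le a\le H$. Together with Step 2, this contradicts the failure of the conclusion. ∎

We shall check (L3) with the following direct consequence of (3.2). Fix $x$ and $k\neq0$. Suppose that $R_k\le\eta$ for $t\le T-w$, that $|R_k-s|\le\eta$ for $t\ge T+w$, and that $E_k(T+w)-E_k(T-w)\le\eta\le1$. Then

$$S_k\le\eta\ \text{ for }t\le T-w,\qquad\big|S_k-se^{E_k(T)-E_k(t)}\big|\le C(K)\eta\ \text{ for }t\ge T+w.\tag{4.3}$$

### 4.3 The graph and its parameters

Choose $\kappa\in(0,\delta/2)$ such that $F_j(y)\ge2\kappa$ whenever $y_j\le\kappa$. Let $\Sigma_\kappa=\{y\in\Sigma:\min_jy_j\ge\kappa\}$ and $\eta=\kappa/10$. Fix $a_P\ge a_0$ with $\rho_{a_P}\le\eta$, and define

$$\varphi=\frac{e^{\xi/2}U_{a_P}}{\|e^{\xi/2}U_{a_P}\|_{L^2}},\qquad\Theta(s)=\int_{-\infty}^0e^{s\xi}\varphi(\xi)^2\,d\xi.$$

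The functions $y\mapsto\Theta(\beta\cdot y)$, with $\beta\in(0,\infty)^N$, span a dense subspace of $C(\Sigma_\kappa)$. This is the argument used for neural networks in [17]. If a measure annihilates all these functions, differentiate in $\beta$ at $(1,\dots,1)$. No derivative of $\Theta$ vanishes at $1$, so the measure annihilates all polynomials.

Approximating $F_j(y)/y_j$, we find $\beta_1,\dots,\beta_m$ and real numbers $\gamma_{jl}$ such that, on $\Sigma_\kappa$,

$$\Big|y_j\Big(\Pi_j(y)-\sum_iy_i\Pi_i(y)\Big)-F_j(y)\Big|\le\eta,\qquad\Pi_j(y):=\sum_{l=1}^m\gamma_{jl}\Theta(\beta_l\cdot y).\tag{4.4}$$

Adding a common constant to all the $\gamma_{jl}$ does not affect this inequality, so we take them positive.

The opinions are $0$, the pioneer $1$, the relays $k_0,\dots,k_m$, and the $p_j,q_j$. The edges are

$$0\to1,\qquad1\to k_l,\qquad k_l\to p_j,\qquad p_j\to q_j,\qquad k_l\to q_j\ \ (l\ge1).$$

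For the pioneer, take $S_0^\star=\mu_1=1$, $\alpha(1,0)=\mathcal R$ and $d_1=1/(4\mathcal R-4)$, so that its speed is $1$. We fix $\mathcal R$ so large that the positive root $\varrho$ of $1-e^{-\mathcal Rz}=z$ is at least $1-\eta$.

The other coefficients depend on $a_Q,A,a_K,\tau,\varepsilon$, which will be chosen in this order. We always require $a_K\ge a_0$ and $\rho:=\rho_{a_K}\le\eta$. Set

$$\varrho_l=\varrho\rho^l(1-\rho),\qquad\varrho_P=\varrho_0(1-\rho_{a_P})\ge1-3\eta.$$

An opinion *of scale* $\ell$ has $d=\ell$ and $\mu=1/\ell$.

| Opinion | Scale | Main rate | Other rates ($1\le l\le m$) |
|---|---|---|---|
| $k_l$ | $\ell_l=\tau^{-l-1}$ | $\alpha(k_l,1)=\dfrac{a_K}{\varrho\rho^l\ell_l}$ | none |
| $p_j$ | $\ell_P=\tau^{-m-2}$ | $\alpha(p_j,k_0)=\dfrac{a_P}{\varrho_0\ell_P}$ | $\alpha(p_j,k_l)=\dfrac{\varepsilon\gamma_{jl}}{\varrho_l\ell_P}$ |
| $q_j$ | $\ell_Q=A\ell_P$ | $\alpha(q_j,p_j)=\dfrac{a_Q}{\varrho_P\ell_Q}$ | $\alpha(q_j,k_l)=\dfrac{\sqrt5\,\beta_{lj}}{\varrho_P\ell_P}$ |

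Let $\mathcal P$ be the set of parameters at relative distance less than $\varepsilon^2$ from these values.

**Convention.** For fixed $a_Q,A,a_K$, we let $\tau\to0$. All statements are made for $x\ge x_\tau$, $t\ge t_\tau$ (when large times are specified) and $\varepsilon\le\varepsilon_\tau$. These thresholds are adjusted finitely many times, and $x_\tau,t_\tau$ never depend on $\varepsilon$. The symbol $o(1)$ denotes a quantity that tends to $0$ with $\tau$. Constants $C$ do not depend on $\tau$ or $\varepsilon$, while $C_\tau$ may depend on $\tau$.

Everything is uniform over $\mathcal P$ and over the admissible seeds. In particular, the lower bound required in Proposition 4.2 is uniform, because $I_n\ge e^{-\mu_nt}e^{td_n\partial_{xx}}I_n^0$ and $\int I_n^0\ge\delta/2$.

### 4.4 The pioneer and the relays

Let $c=2\sqrt{d_1(\alpha(1,0)S_0^\star-\mu_1)}=1+O(\varepsilon^2)$, and set

$$T(x)=\frac xc+\frac{3d_1}{c^2}\log(1+x),\qquad X=T^{-1}.$$

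**Lemma 4.3.** *For $x\ge x_\tau$, we have $R_1=o(1)$ if $t\le T(x)-\tau^{-1/2}$, and $R_1=\varrho+o(1)$ if $t\ge T(x)+\tau^{-1/2}$.*

**Proof.** We use Bramson's theorem [2], in the form of [11, Theorem 1.1]. Let $v$ solve $\partial_tv=\partial_{xx}v+v-v^2$, with non-zero compactly supported data in $[0,1]$, and let $\epsilon>0$. Then there is $L$ such that, for large $t$,

- $v\ge1-\epsilon$ on $[0,\,2t-\frac32\log t-L]$;
- $v\le\epsilon$ on $[2t-\frac32\log t+L,\,\infty)$.

Only the pioneer converts holders of $0$. So $\partial_tR_1=d_1\partial_{xx}R_1+f(R_1)+\mu_1I_1^0$, with $f(z)=\mu_1[S_0^\star(1-e^{-\lambda_{10}z})-z]$. Rescale so that $d_1=f'(0)=1$. Then $z-Cz^2\le f(z)\le z-z^2/C$ on $[0,K]$.

To the right of the support of the seed, comparison gives $v_-(t-1,x)/C\le R_1\le Cv_+(t,x)$ for $t\ge1$, where $v_\pm$ are two fixed solutions as above. For the upper bound, increase $C$ so that $Cv_+\ge K$ on the boundary of this half-line.

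This proves the first claim. It also bounds $R_1$ from below when $x$ and $t-T(x)$ are large. Limits of translates in that region are entire KPP solutions bounded away from $0$, hence equal to the positive zero of $f$. ∎

**Lemma 4.4.** *For $0\le l\le m$ and $x\ge x_\tau$, we have $S_{k_l}\le2\varrho_l$, and*

$$S_{k_l}=\begin{cases}o(1)&\text{if }t\le T(x)-\tau^{1/2}\ell_P,\\ \varrho_l\,e^{E_{k_l}(T(x),x)-E_{k_l}(t,x)}+o(1)&\text{if }t\ge T(x)+\tau^{1/2}\ell_P.\end{cases}$$

**Proof.** Let $Y_l=\alpha(k_l,1)\int_0^tI_{k_l}$, so that $E_1=\sum_lY_l$. Lemma 3.1 gives $\partial_tY_l\le C/\ell_l$. By Lemma 4.3 and (4.3),

$$S_1=\varrho\exp\Big(-\sum_i[Y_i(t,x)-Y_i(T(x),x)]\Big)+o(1)\quad\text{for }t\ge T(x)+\tau^{-1/2},$$

and $S_1=o(1)$ for $t\le T(x)-\tau^{-1/2}$.

We prove by induction on $l$ that, uniformly in $t$,

$$Y_l(t,x)=\int_{(T(x)-t)/\ell_l}^\infty U_{a_K}+o(1).\tag{4.5}$$

Divide $t$ and $x$ by $\ell_l$, and set $u=\ell_l\alpha(k_l,1)I_{k_l}$ and $\sigma=\ell_l\alpha(k_l,1)S_1$. Fix $\delta_0>0$.

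For rescaled times $t\geq T(x)+\delta_0$, each index $i<l$ contributes a factor $\rho+o(1)$ to $S_1$, by (4.5). The indices $i>l$ contribute a factor at most $1$, which is $1+o(1)$ up to time $T(x)+1/\delta_0$. So (L1)-(L3) hold with $a\equiv a_K$ for small $\tau$, and Proposition 4.2 gives (4.5).

It follows that $R_{k_l}$ rises from $o(1)$ to $\varrho_l+o(1)$ within $|t-T(x)|\le\tau^{1/2}\ell_P$, since $\ell_l\le\tau\ell_P$. Lemma 3.1 gives $\partial_tE_{k_l}\le C/\ell_P$. We conclude with (4.3). ∎

### 4.5 The slow dynamics of the competitors

From now on $t$ and $x$ are measured in units of $\ell_P$. We keep the names $T$ and $X$, and write $\xi=x-X(t)$. Set

$$u_j=\ell_P\alpha(p_j,k_0)I_{p_j},\qquad u=\sum_ju_j,\qquad\sigma=\frac{a_P}{\varrho_0}S_{k_0},\qquad W_j=\sum_{l\ge1}\frac{\gamma_{jl}}{\varrho_l}S_{k_l}.$$

These functions are bounded by $C$ everywhere. The equation in (L1) holds on the whole line, with $d_j=1+O(\varepsilon^2)$ and $g_j=\varepsilon W_j+O(\varepsilon^2)$. Moreover $E_{k_0}=Y$.

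By Lemma 4.4, Proposition 4.2 applies with $a\equiv a_P$ and any $\eta>0$. Writing $U=U_{a_P}$, we obtain, for $t\ge t_\tau$,

$$u=U(\xi)+o(1)\ \text{ locally uniformly in }\xi,\qquad\sigma=\sigma_{a_P}(\xi)+o(1)\ \text{ for }x\ge x_\tau,\ |\xi|\ge2\tau^{1/2}.\tag{4.6}$$

Let $w_j=e^{\xi/2}u_j$ and $w=\sum_jw_j$. With the $L^2(d\xi)$ scalar product, define

$$z_j(t)=\frac{\langle w_j,\varphi\rangle}{\langle w,\varphi\rangle},\qquad\tilde\Pi_j(t)=\int W_j\varphi^2\,d\xi.$$

The next lemma is a quasi-neutral reduction to a replicator equation, as in [16], carried out inside a moving front.

**Lemma 4.5.** *There is $\nu_1>0$ such that, for $t\ge t_\tau$,*

$$z_j'=\varepsilon z_j\Big(\tilde\Pi_j-\sum_iz_i\tilde\Pi_i\Big)+\varepsilon\,o(1)+O(C_\tau e^{-\nu_1t}).\tag{4.7}$$

*Moreover, $z'=o(1)$ for $t\ge t_\tau$, and $z=y^0+o(1)$ on $[t_\tau,2\varepsilon^{-1/2}]$. For $x\ge x_\tau$, uniformly in $t$,*

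$$R_{p_j}(t,x)=\frac{\varrho_0}{a_P}\,z_j(T(x))\int_{T(x)-t}^\infty U+o(1).\tag{4.8}$$

**Proof.** • *Step 1. The linear structure.* Let $\mathcal A=\partial_{\xi\xi}+\sigma_{a_P}-5/4$. Its essential spectrum lies in $(-\infty,-1]$, and $\mathcal A\varphi=0$ with $\varphi>0$ in $H^2$. So $0$ is its largest eigenvalue, simple and isolated. Hence there is $\nu_0>0$ with

$$\langle\mathcal Af,f\rangle\le-\nu_0\|f\|_{H^1}^2\quad\text{for }f\perp\varphi.$$

With $D=\partial_\xi-1/2$, we have $\partial_tw_j=(\mathcal A+\mathcal E)w_j+f_j$ in the moving frame, where

$$\mathcal E=(X'-1)D+(\sigma-\sigma_{a_P})\mathbf 1_{x\ge x_\tau},\qquad f_j=(d_j-1)D^2w_j+g_jw_j+(\sigma-\sigma_{a_P})\mathbf 1_{x<x_\tau}w_j.$$

The operator $\mathcal E$ does not depend on $j$. By (4.6) and $H^1\subset L^\infty$, both $\mathcal E$ and its adjoint have norm $o(1)$ from $H^1$ to $L^2$ for $t\geq t_\tau$.

Since $w_j\le Ce^{\xi/2}$, the last term of $f_j$ has $L^2$ norm at most $C_\tau e^{-t/4}$. Hence

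$$\|f_j\|_{H^{-1}}\le C\varepsilon\|w_j\|_{H^1}+C_\tau e^{-t/4}.$$

The function $e^{\xi/2}\varphi$ is integrable. So $\langle w_j,\varphi\rangle\le C$, and $\langle w,\varphi\rangle\ge1/C$ by (4.6). The energy estimate gives

$$\tfrac d{dt}\|w_j\|^2\le-\nu_0\|w_j\|_{H^1}^2+C+C_\tau e^{-t/2}.\tag{4.9}$$

Up to time $t_\tau$, the basic energy estimate bounds $\|w_j\|^2+\int\|w_j\|_{H^1}^2dt$ by $C_\tau$. After increasing $t_\tau$, we therefore have $\|w_j\|\le C$.

• *Step 2. The competitors have the same shape.* The function $\zeta_j=w_j-z_jw$ is orthogonal to $\varphi$ and satisfies

$$\partial_t\zeta_j=(\mathcal A+\mathcal E)\zeta_j-z_j'w+f_j-z_j\sum_if_i.$$

Testing with $\varphi$ gives

$$z_j'\langle w,\varphi\rangle=\langle\zeta_j,\mathcal E^*\varphi\rangle+\Big\langle f_j-z_j\sum_if_i,\varphi\Big\rangle.\tag{4.10}$$

Hence $|z_j'|\le o(1)\|\zeta_j\|+C\varepsilon+C_\tau e^{-t/4}$. Testing with $\zeta_j$ then gives

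$$\tfrac d{dt}\|\zeta_j\|^2\le-\nu_0\|\zeta_j\|^2+C\varepsilon^2\Big(1+\sum_i\|w_i\|_{H^1}^2\Big)+C_\tau e^{-t/2}.$$

We add a large multiple of $\varepsilon^2$ times the inequalities (4.9). Gronwall's lemma yields $\|\zeta_j\|\le C\varepsilon+C_\tau e^{-\nu_1t}$ for some $\nu_1\in(0,1/4)$.

• *Step 3. Conclusion.* We have

$$\langle f_j,\varphi\rangle=\varepsilon z_j\langle W_jw,\varphi\rangle+O(\varepsilon^2+C_\tau e^{-\nu_1t}).$$

By (4.6), $\langle W_jw,\varphi\rangle/\langle w,\varphi\rangle=\tilde\Pi_j+o(1)$. So (4.10) gives (4.7). Increase $t_\tau$ so that the exponential terms, and their integrals over $[t_\tau,\infty)$, are $o(1)$.

The function $w_j-y_j^0w$ has initial norm at most $C_\tau\varepsilon$. It solves a linear parabolic equation with bounded coefficients and a source of $H^{-1}$ norm at most $C\varepsilon\sum_i\|w_i\|_{H^1}$. So $z(t_\tau)=y^0+O(C_\tau\varepsilon)$. The claims on $z$ now follow from (4.7).

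Finally, $\|\zeta_j\|=o(1)$ and the $u_j$ are uniformly Lipschitz in $\xi$. So $u_j=z_ju+o(1)$ locally uniformly in $\xi$. The tails of $u_j\le u$ are controlled by Proposition 4.2, and (4.8) follows. ∎

### 4.6 Proof of Theorem 2.4

• *Step 1. The copies record the shares.* Let $\eta_1\in(0,\eta)$ and $L\geq1$ be given; they will depend only on $\eta$, $\varphi$, $\beta$ and $\gamma$. We claim that $a_Q,A,a_K$ can be chosen so that the following holds for small $\tau$. If $x\ge x_\tau$ and $z\in\Sigma_\kappa$ on $[t_\tau,T(x)]$, then

$$\big|\sqrt5\,I_{q_j}(t,x)/\varrho_P-z_j(T(x))\big|\le\eta_1\quad\text{for }0\le t-T(x)\le2L,\tag{4.11}$$

$$S_{q_j}\le\eta\ \text{ for }t\le T(x)-C,\qquad|S_{q_j}-z_j(T(x))|\le6\eta\ \text{ for }t\ge T(x)+C.\tag{4.12}$$

First choose $a_Q\ge\max\{a_0/\kappa,1/\eta\}$ such that $|\sqrt5\,U_a(0)/a-1|\le\eta_1/4$ for $a\ge\kappa a_Q$. We apply Proposition 4.2 at the scale $\ell_Q$, with

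$$u=\ell_Q\alpha(q_j,p_j)I_{q_j},\qquad\sigma=\ell_Q\alpha(q_j,p_j)S_{p_j},\qquad a(x)=a_Qz_j(T(x)).$$

We can take $H=4a_QK$, which does not depend on $A$ or $a_K$. The accuracy $\eta_1/10$ in the proposition thus determines $\delta_0$ and a bound $C(H)$ on $u$. We check its hypotheses.

- By (4.8), $R_{p_j}$ rises from $0$ to $\varrho_Pz_j(T(x))$, up to any prescribed error, within $|t-T(x)|\le L'$. Here $L'$ depends only on that error and on $a_P$. During this time $E_{p_j}$ varies by at most $2C(H)L'/A$. By (4.3), (L3) holds once $A$ is large. We also require $A\ge40L/\eta_1$.
- By Lemma 4.4, $|g|\le C'A\rho+o(1)$, where $C'$ depends only on the $\beta_l$. So (L1) holds once $a_K$ is large. This condition also provides the bound $C(H)$ used above.
- (L2) holds for small $\tau$, because $z'=o(1)$.

Proposition 4.2 and $|U_a'|\le a$ give (4.11). Since $q_j$ has no child, $S_{q_j}=R_{q_j}=(1+o(1))\varrho_PY/a_Q$. So (4.12) follows from $\int U_a=a(1-\rho_a)$, $a\rho_a\le1/4$ and the uniform tail bound on $U_a$.

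• *Step 2. Closing the loop.* Let $t\ge\frac12\varepsilon^{-1/2}$, and suppose that $z\in\Sigma_\kappa$ on $[t_\tau,t]$. For $l\ge1$ and $-L\le\xi\le0$, (4.11) and the choice of the rates give

$$E_{k_l}(t,x)-E_{k_l}(T(x),x)=\big(\beta_l\cdot z(t)+O(\eta_1|\beta_l|)\big)|\xi|+o(1).$$

The competitors only contribute $O(C\varepsilon)$ to this quantity.

By Lemma 4.4, outside $|\xi|\le2\tau^{1/2}$, the function $W_j$ is therefore close to $\sum_l\gamma_{jl}e^{(\beta_l\cdot z)\xi}$ on $[-L,0]$, and it is $o(1)$ for $\xi>0$. Also $W_j\le2\sum_l\gamma_{jl}$ for $x\ge x_\tau$, and the region $x<x_\tau$ contributes $o(1)$ to $\tilde\Pi_j$.

We fix $L$ large, and then $\eta_1$ small, so that $|\tilde\Pi_j(t)-\Pi_j(z(t))|\le\eta$. By (4.4) and (4.7),

$$|z'/\varepsilon-F(z)|\le4\eta.\tag{4.13}$$

On $[t_\tau,2\varepsilon^{-1/2}]$, $z$ is close to $y^0$, hence in the interior of $\Sigma_\kappa$. It cannot reach the boundary later, because (4.13) gives $z_j'>0$ when $z_j$ is close to $\kappa$. So (4.11)-(4.13) hold at all later times and positions.

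• *Step 3. Conclusion.* Set $y(s)=z\big(T(\varepsilon^{-1/2}+s/\varepsilon)\big)$ and $\Lambda=\ell_P/\varepsilon$. Since $T'=1+o(1)$, we have $|y'-F(y)|\le\delta$ and $|y(0)-y^0|\le\delta$.

For $x\ge\delta/\varepsilon$, we have $z(T(x))=y(\varepsilon x)+o(1)$ and $T(x)=(1+o(1))x$. In the original units, (4.12) is then the required estimate. Fix $\tau$ small, and then $\varepsilon\le\varepsilon_\tau$.

The function $T$ does not depend on the seed, and $z$ depends continuously on it on bounded time intervals. This gives the last claim. ∎

## 5 Qualitative consequences

We prove Theorem 2.5. Attaching descendants to $q_1$ changes none of the other $I_n$, so the conclusion of Theorem 2.4 remains true for $R_{q_1}$. The next lemma adapts the threshold argument of [6] to a non-uniform supply.

**Lemma 5.1.** *Let $k\ne0$ be the only parent of $n$, let $n$ be the only child of $k$, and set $\lambda=\lambda_{nk}$. All limits are taken as $|x|\to\infty$. If $\limsup\lambda R_k^\infty<1$, then $R_n^\infty\to0$. If $\liminf\lambda R_k^\infty\ge4/3$, then $\liminf\lambda R_n^\infty\ge\theta_0$, where $\theta_0>0$ is an absolute constant.*

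**Proof.** Let $\ell=\sqrt{d_n/\mu_n}$. Letting $t\to\infty$ in (3.1) gives

$$R_n^\infty=\frac1{2\ell}e^{-|\cdot|/\ell}*(B_n^\infty+I_n^0).$$

Since $B_n^\infty\le\lambda R_k^\infty R_n^\infty$, the first claim follows by taking the upper limit.

The same formula gives $|(\log R_n^\infty)'|\le1/\ell$. Suppose that $\lambda R_n^\infty(x)<\theta_0$ at a distant point. Then $\lambda R_n\le e^4\theta_0$ within distance $4\ell$ of $x$. By (3.2), $S_k\ge R_ke^{-\lambda R_n}$, and $R_k\to R_k^\infty$ locally uniformly. For small $\theta_0$, we thus have $r_n(S)\ge\mu_n/4$ on this interval at large times. By (3.3), with $v=0$ and $D=4\ell$, $I_n$ is unbounded, a contradiction. ∎

**Proof of points 1 and 2.** Take $N=5$. Use the coordinates $(u,v,\zeta)\in\mathbb R^2\times\mathbb C$ given by

$$y_1=\tfrac15+\tfrac u{100},\qquad y_2=\tfrac15+\tfrac v{100},\qquad y_3+iy_4=\tfrac{1+i}5+\tfrac\zeta{100}.$$

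Let $g(u)=\max\{-3,\min\{3,6|u|-9\}\}$. On the box $|u|,|v|,|\zeta|\le4$, which lies in the interior of $\Sigma$, define $F$ by

$$\zeta'=(i+1-|\zeta|^2)\zeta,\qquad v'=5(\operatorname{Im}\zeta)_+(g(u)-v),\qquad u'=5(\operatorname{Im}\zeta)_-(v-u).$$

Extend it to an inward-pointing field on $\Sigma$. This is Branicky's device for iterating a map [3]. Starting from $\zeta=1$ and $|u|,|v|\le3.5$, an exact solution brings both $u$ and $v$ within $1/100$ of $g(u(0))$ at time $2\pi$, and $u$ is monotone meanwhile.

Apply Theorem 2.4 with $\delta$ small. Take the seeds $I_{p_j}^0=y_j^0\chi$ and $I_n^0=\chi$ otherwise, where $\chi<1$ is a bump of mass $1$ supported in $[-1,1]$. Here $y^0$ corresponds to $(u^0,0,1)$, with $u^0\in[-3,3]$.

Along the curve $y$, $|\zeta|$ stays close to $1$ and $\arg\zeta$ grows at a rate close to $1$. Let $s_0=0$, let $s_k$ be the time at which $\arg\zeta=2\pi k$, and let $u_k=u(s_k)$. Gronwall's lemma on each period shows that:

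- the curve stays in the box;
- $|u_{k+1}-g(u_k)|\le1/10$;
- on $[s_k,s_{k+1}]$, $u$ stays within $1/10$ of the segment joining $u_k$ and $u_{k+1}$.

All this remains true for nearby seeds. Since $\operatorname{Re}\zeta$ keeps oscillating between values close to $\pm1$, $S_{q_3}^\infty$ has no limit. This is point 1.

Each $u_k$ is a continuous function of $u^0$. Let $J_\pm=\pm[1,2]$. Suppose that $u_k$ covers $[-2,2]$ on a compact interval of values of $u^0$, as $u_0$ does. Then there is a compact subinterval on which its range is exactly $J_{\omega_k}$ (take $\omega_0=+$). The map $g$ sends the endpoints of $J_\pm$ to $-3$ and $3$, so $u_{k+1}$ covers $[-2,2]$ on this subinterval.

The nested intervals have a common point, for which $u_k\in J_{\omega_k}$ for all $k$. Point 2 follows, with $q=q_1$, $x_k=\Lambda s_k$ and $s_\pm=\frac15\pm\frac1{200}$. ∎

**Proof of point 3.** We make the population build a slowly varying medium of the kind studied in [8]. In the previous construction, choose $\omega$ made of alternating runs, each much longer than all the earlier ones together.

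There are then *low* intervals $[L,L']$, on which $R_{q_1}^\infty\le s_-$. There are also *high* intervals $[L,L']$, on which $R_{q_1}\ge s_+$ as soon as $x\le(1-\delta)t$. In both families $L'/L\to\infty$. Moreover $R_{q_1}^\infty\ge1/10$ for large $|x|$.

Attach to $q_1$ a single child $n$, with $(d_n,\mu_n,\alpha(n,q_1))$ close to $(\frac1{100},1,20)$. It spreads, by Lemma 5.1. Let $c_\pm=2\sqrt{d_n(\alpha(n,q_1)s_\pm-\mu_n)}<1/2$, and take $v\in(c_-,c_+)$.

For a low interval, we have $S_{q_1}\le s_-$ for all $x\ge L$ and $t\le L'/2$, because $R_{q_1}\le\delta$ when $x\ge L'$. In this region, comparison gives

$$I_n\le C\exp\Big(-\frac{c_-}{2d_n}(x-L-c_-t)\Big),$$

and the same bound holds for $S_n=R_n$. Taking $t=L'/2$ and $x=vt$, we get $\liminf S_n(t,vt)=0$.

Suppose now that $S_n(t,vt)\to0$. Since $R_n$ increases in time, $R_n\to0$ uniformly on the window $vt\le x\le vt+2D$. So $S_{q_1}\ge R_{q_1}-o(1)$ there. For large $D$, the growth rate in (3.3) exceeds a positive constant while the window lies in a distant high interval, and it is always bounded below. As $L'/L\to\infty$, $I_n$ is unbounded, a contradiction. ∎

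**Proof of point 4.** Take $N=2$ and

$$F_1=-F_2=-\big(y_1-\tfrac15\big)\big(y_1-\tfrac12\big)\big(y_1-\tfrac45\big).$$

For small $\delta$, approximate solutions that start near $y_1=1/5$ or $y_1=4/5$ stay near that value. Theorem 2.4 gives two non-empty open sets of seeds. For large $|x|$, we have $R_{q_1}^\infty\le1/4$ on the first and $R_{q_1}^\infty\ge3/4$ on the second.

Attach a chain $q_1\to n_1\to\dots\to n_L$, whose $i$-th edge has ratio $\alpha/\mu$ close to $2(2/\theta_0)^{i-1}$. We apply Lemma 5.1 successively along the chain. For the first set of seeds, all the $n_i$ vanish, and every other opinion has complexity at most $4$. For the second, $\liminf R_{n_L}^\infty>0$. Since $S_{n_L}=R_{n_L}$, the opinion $n_L$ spreads, and its complexity is at least $L$. ∎

## References

[1] D. G. Aronson, H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, *Adv. Math.* 30 (1978).

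[2] M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, *Mem. Amer. Math. Soc.* 44 (1983).

[3] M. S. Branicky, Universal computation and other capabilities of hybrid and continuous dynamical systems, *Theoret. Comput. Sci.* 138 (1995).

[4] R. Ducasse, Propagation of opinions on a network. Convergence, spreading speed and patterns in the Daley-Kendall model, arXiv:2609.26543.

[5] R. Ducasse, S. Nordmann, Propagation properties in a multi-species SIR reaction-diffusion system, *J. Math. Biol.* 87 (2023).

[6] R. Ducasse, S. Tréton, Emergence of complexity in opinion propagation: a reaction-diffusion model, arXiv:2412.10000.

[7] L. C. Evans, P. E. Souganidis, A PDE approach to geometric optics for certain semilinear parabolic equations, *Indiana Univ. Math. J.* 38 (1989).

[8] J. Garnier, T. Giletti, G. Nadin, Maximal and minimal spreading speeds for reaction diffusion equations in nonperiodic slowly varying media, *J. Dynam. Differential Equations* 24 (2012).

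[9] L. Girardin, K.-Y. Lam, Invasion of open space by two competitors: spreading properties of monostable two-species competition-diffusion systems, *Proc. Lond. Math. Soc.* 119 (2019).

[10] J.-S. Guo, M. Shimojo, Stability of traveling waves in non-cooperative systems with nonlocal dispersal of equal diffusivities, arXiv:2405.03909.

[11] F. Hamel, J. Nolen, J.-M. Roquejoffre, L. Ryzhik, The logarithmic delay of KPP fronts in a periodic medium, *J. Eur. Math. Soc.* 18 (2016); arXiv:1211.6173.

[12] M. Holzer, A. Scheel, Accelerated fronts in a two-stage invasion process, *SIAM J. Math. Anal.* 46 (2014).

[13] A. Källén, Thresholds and travelling waves in an epidemic model for rabies, *Nonlinear Anal.* 8 (1984).

[14] K.-Y. Lam, C.-H. Wu, X. Yu, Invasion fronts in shifting habitats and competition systems: a Hamilton-Jacobi approach and nonlocal effects, arXiv:2607.29001.

[15] K.-Y. Lam, X. Yu, Asymptotic spreading of KPP reactive fronts in heterogeneous shifting environments, *J. Math. Pures Appl.* 167 (2022).

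[16] T. M. T. Le, E. Gjini, S. Madec, Quasi-neutral dynamics in a coinfection system with N strains and asymmetries along multiple traits, arXiv:2104.07289.

[17] M. Leshno, V. Ya. Lin, A. Pinkus, S. Schocken, Multilayer feedforward networks with a nonpolynomial activation function can approximate any function, *Neural Networks* 6 (1993).

[18] W. Ni, J. Shi, M. Wang, Global stability of spatially nonhomogeneous steady state solution in a diffusive Holling-Tanner predator-prey model, arXiv:2007.15056.

[19] P. Poláčik, High-dimensional ω-limit sets and chaos in scalar parabolic equations, *J. Differential Equations* 119 (1995).

[20] S. Smale, On the differential equations of species in competition, *J. Math. Biol.* 3 (1976).

[21] S. Vakulenko, Dissipative systems generating any structurally stable chaos, *Adv. Differential Equations* 5 (2000).
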